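\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the phase diagram of the constrained repulsive edge-triangle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix the edge density $e$ of a large random graph and penalize its triangles. What structure appears as the penalty grows, and when? Kenyon and Yin answered this for $e=1/2$ and drew a conjectural phase diagram for $e<1/2$. We prove that diagram. For every $0<e\le 1/2$ there is exactly one phase transition. It is of first order, it occurs at an explicit value of the penalty, and it takes the graph from Erd\H{o}s-R\'enyi to symmetric bipodal. This description fails for every $1/2<e<1$. The main tool is a sharp inequality between the entropy and the triangle density of a symmetric probability density on the unit square.
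\end{abstract}

\section{Introduction}

For a simple graph $G_n$ on $n$ vertices, let $e(G_n)$ and $t(G_n)$ be its edge and triangle homomorphism densities. The constrained edge-triangle model of Kenyon and Yin \cite{KY} keeps only the graphs with $|e(G_n)-e|<\alpha$ and gives each the weight $\exp(n^2\beta_2t(G_n))$. Its limiting normalization constant is
\begin{equation}
\psi^{e,\beta_2}=\lim_{\alpha\to0}\lim_{n\to\infty}\frac1{n^2}\log\sum_{G_n:\,|e(G_n)-e|<\alpha}\exp\left(n^2\beta_2t(G_n)\right).
\end{equation}
We study the repulsive region $\beta_2\le0$.

Kenyon and Yin showed that $\psi^{e,\beta_2}$ has at least one singularity in this region. For $e=1/2$ they used a theorem of Radin and Sadun \cite{RS} to show that there is exactly one, and that it is of first order. For $e<1/2$ they computed a critical curve from the conjecture \cite{RRS} that the graphons of maximal entropy with $t<e^3$ are symmetric bipodal. Zhu \cite{Zhu} bounded the region in which the typical graph is Erd\H{o}s-R\'enyi. The conjecture has since been proved in a neighborhood of the segment $e=1/2$, $0<t<1/8$ \cite{NRS}, and for $t$ sufficiently small in terms of $e$ \cite{RS2}. It is false, however, when $e<(3-\sqrt3)/6$ and $t$ is just below $e^3$ \cite{NRS}; see also \cite{DS}.

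The closest recent results concern sparse graphs whose edge density is free to vary. Kwan and Pham \cite{KP} solved the variational problem with a triangle penalty by a computer-verified certificate. Building on this, Huang and Li \cite{HL} solved the sparse lower tail problem of Zhao \cite{Zhao}, whose transition Chin \cite{Chin} had shown to be of first order. After rescaling, the theorem of Huang and Li gives our entropy inequality when the normalized triangle density is below about $0.11$. To locate the transition at fixed edge density we need it for all triangle densities, and our proof does not use their results.

We prove the entropy inequality in Theorem \ref{ineq}. From it we deduce (Theorem \ref{micro}) that the symmetric bipodal graphon is the unique entropy maximizer whenever $e\le1/2$ and $t\le0.147e^3$. We then obtain our main result (Theorem \ref{main}), which determines $\psi^{e,\beta_2}$ and all maximizing graphons for every $e\le1/2$ and every $\beta_2\le0$. Theorem \ref{sharp} shows that the range $e\le 1/2$ is best possible. The numerical input is a finite list of evaluations of elementary functions, specified in the text.

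\section{Background}

A graphon is a symmetric measurable function $h:[0,1]^2\to[0,1]$; see \cite{L}. Its edge and triangle densities are $e(h)=\iint h$ and $t(h)=\iiint h(x,y)h(y,z)h(z,x)$. Uniqueness is always meant up to relabeling and null sets. Put $I(u)=\frac12u\log u+\frac12(1-u)\log(1-u)$ and $I(h)=\iint I(h(x,y))$. Following \cite{CD} \cite{CV}, Theorems 3.1 and 3.2 of \cite{KY} state that
\begin{equation}\label{var}
\psi^{e,\beta_2}=\max_{h:\,e(h)=e}\left(\beta_2t(h)-I(h)\right),
\end{equation}
and that for small $\alpha$ the random graph lies, with probability exponentially close to one, within any prescribed cut distance of the set of maximizers.

Most of our work concerns the rescaled function $W=h/e$. By a \emph{kernel} we mean a bounded symmetric measurable $W\ge0$ on $[0,1]^2$ with $\iint W=1$. We identify such functions with integral operators on $L^2[0,1]$, and $\|\cdot\|$ is always an $L^2$ norm. Set
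\[
\Ent(W)=\iint W\log W,\qquad \delta=1-t(W),\qquad g=W-1.
\]
Let $d(x)=\int W(x,y)\,dy$ be the degree, and put $u=d-1$ and $v=\|u\|^2$. Define $L$ by $W(x,y)=1+u(x)+u(y)-L(x,y)$, so that $L1=0$. Expanding $t(W)$ gives
\begin{equation}\label{delta}
\delta=-3v-\tr g^3=-3v+3\ip{u}{Lu}+\tr L^3 .
\end{equation}

For $0\le\sigma\le1$ the \emph{symmetric bipodal} kernel is $B_\sigma(x,y)=1-\sigma f(x)f(y)$, where $f=\pm1$ on two sets of measure $1/2$. As in \cite{RS}, (\ref{delta}) yields
\begin{equation}\label{rank}
\delta\le\|g\|^3,\qquad\text{and if $|g|=\sigma>0$ a.e.\ and $\delta=\sigma^3$ then $W=B_\sigma$.}
\end{equation}
Indeed, equality forces $g$ to be negative of rank one. The kernel $B_\sigma$ has $\delta=\sigma^3$ and entropy
\[
\phi(\sigma)=\sum_{k\ge1}\frac{\sigma^{2k}}{2k(2k-1)}=\sigma\ell-\log\cosh\ell,\qquad \ell=\phi'(\sigma)=\artanh\sigma .
\]
The function $\phi(\sigma)/\sigma^3$ is strictly convex. Let $\lambda_0$ be its minimum, attained at $\sigma_0=\tanh\ell_0$, and put $\delta_0=\sigma_0^3$. Here $\ell_0$ is the positive root of $2\ell\tanh\ell=3\log\cosh\ell$, and
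\[
\ell_0\approx1.81224,\qquad\sigma_0\approx0.94806,\qquad\delta_0\approx0.85213,\qquad\lambda_0\approx0.672085 .
\]
We will prove that $\Ent(W)\ge\Psi(\delta)$, where
\begin{equation}
\Psi(\delta)=\begin{cases}\lambda_0\delta,&\delta\le\delta_0,\\ \phi(\delta^{1/3}),&\delta_0\le\delta\le1.\end{cases}
\end{equation}
The function $\Psi$ is $C^1$ on $(-\infty,1)$. To each $\delta\in(0,1)$ we attach the numbers
\[
\kappa=3\Psi'(\delta),\qquad m=\kappa(1-\delta),\qquad\mu=\Psi(\delta)+m,\qquad r=\kappa-\mu .
\]
For $\delta\le\delta_0$ we have $\kappa=3\lambda_0$ and $r=2\lambda_0\delta$. For $\delta=\sigma^3>\delta_0$ we have $\kappa=\ell/\sigma^2$, $r=\log\cosh\ell$, and
\begin{equation}\label{curv}
\frac{9\Psi''(\delta)}{\kappa^2}=\frac{\cosh^2\ell}{\ell^2}-\frac{2\coth\ell}{\ell}>1.8,\qquad
\frac{d\mu}{d\ell}=\frac{1-\sigma^3}{\sigma^2}-\frac{2\ell(1-\sigma^2)}{\sigma^3}<0 .
\end{equation}
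(The first expression increases for $\ell\ge\ell_0$.) Thus $\Psi$ is convex, $\kappa>2.016$, and $\mu$ and $m$ decrease with $\delta$.

\section{Euler-Lagrange equations}

Fix $B\ge\exp(5)$. The kernels bounded by $B$ form a compact set in the cut distance, on which $t$ is continuous and the convex functional $\Ent$ is lower semi-continuous \cite{CV} \cite{L}. So $\Psi(\delta)-\Ent(W)$ attains a maximum there. We call a maximizer \emph{extremal} if $0<\delta<1$. Comparison with $W\equiv1$ shows that every maximizer has $\Ent(W)\le\Psi(\delta)$.

We vary the values of an extremal kernel, and also the weights of its vertices. The second device goes back to Motzkin and Straus \cite{MS}, and its first order form is used for graphons in \cite{NRS} \cite{RS2}. Write
\[
K(x,y)=\int W(x,z)W(z,y)\,dz,\qquad t_x=\int W(x,y)K(x,y)\,dy ,
\]
and put $\Gamma=6+4m$ if $\delta\le\delta_0$ and $\Gamma=2.4$ if $\delta>\delta_0$.

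\begin{lemma}\label{EL}
Let $W$ be extremal and let $\mu_W=\Ent(W)+m\le\mu$. Then almost everywhere
\begin{equation}\label{el}
\log W=\mu_W-\kappa K,\qquad \kappa t_x=m-2u(x).
\end{equation}
In particular $W\le\exp(\mu)$. Moreover $L+\Gamma\,u\otimes u$ is positive semidefinite.
\end{lemma}

\begin{proof}
Moving from $W$ towards another kernel $W'\le B$ and using the convexity of $\Ent$, we see that $W$ minimizes the strictly convex functional $\Ent(W')+\kappa\iint KW'$. Hence $W=\min\{B,\exp(\mu'-\kappa K)\}$ for a constant $\mu'$. Let $p=\iint_{W=B}W$. Since $p\log B-\exp(-1)\le\Ent(W)\le\log2$, we have $p<0.22$. Also
\[
\mu'(1-p)=\iint_{W<B}W(\log W+\kappa K)\le\Ent(W)+m<2.72 .
\]
So $\mu'<3.5<\log B$. The bound $B$ is therefore inactive, $p=0$, and $\mu'=\mu_W$.

Next take a bounded $\xi$ with $\int\xi=0$, and give the vertices the measure $(1+s\xi(x))\,dx$. With pointwise products inside the brackets, the mean of $W$, the mean of $W\log W$ and the triangle density become
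\begin{align*}
e_s&=1+2s\ip{\xi}{u}+s^2\ip{\xi}{W\xi},\\
E_s&=\Ent(W)+2s\ip{\xi}{\mu_Wd-\kappa t_x}+s^2\ip{\xi}{[\mu_WW-\kappa WK]\xi},\\
\tau_s&=1-\delta+3s\ip{\xi}{t_x}+3s^2\ip{\xi}{[WK]\xi}+O(s^3).
\end{align*}
For small $s$, transporting $W/e_s$ to Lebesgue measure gives a kernel bounded by $B$. So $E_s/e_s-\log e_s-\Psi(1-\tau_s/e_s^3)$ has a minimum at $s=0$. Its derivative there is $-\ip{\xi}{2u+\kappa t_x}$. Thus $2u+\kappa t_x$ is constant, and the constant is its mean $m$.

Using this identity, the coefficient of $s^2$ in $E_s/e_s-\log e_s+\kappa\tau_s/(3e_s^3)$ simplifies to
\[
-\ip{\xi}{W\xi}+(6+4m)\ip{\xi}{u}^2,
\]
and the derivative of $1-\tau_s/e_s^3$ at $0$ is $6(1+m)\ip{\xi}{u}/\kappa$. The displayed coefficient is nonnegative because $\Psi$ is convex. If $\delta>\delta_0$, it is at least $18\Psi''(\delta)(1+m)^2\ip{\xi}{u}^2/\kappa^2$, and by (\ref{curv}) this is at least $(3.6+4m)\ip{\xi}{u}^2$. Since $-\ip{\xi}{W\xi}=\ip{\xi}{L\xi}$ and $L1=0$, the last claim follows.
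\end{proof}

\begin{lemma}\label{apriori}
An extremal kernel satisfies
\begin{equation}\label{uv}
\frac{m-\exp(\mu-1)}2\le u\le\frac m2,\qquad v\le\frac{m(\exp(\mu-1)-m)}8 .
\end{equation}
For $\delta\le\delta_0$ the last bound decreases with $\delta$, and $v\le0.064$. For every $\omega\ge\Gamma v$, the spectrum of $L$ lies in $[-\omega,\theta]$, where
\begin{equation}\label{theta}
\theta^3=\delta+(3+3\omega+\Gamma\omega^2)v .
\end{equation}
\end{lemma}

\begin{proof}
The symmetric function $W(\mu_W-\log W)$ takes values in $[0,\exp(\mu-1)]$. By (\ref{el}) its row means are $m-2u$, which gives the bounds on $u$. Its variance is at most $m(\exp(\mu-1)-m)$. By symmetry its variance is at least twice that of its row means, that is, at least $8v$.

For $\delta\le\delta_0$ we have $\mu=\lambda_0+z$ with $z=2m/3$. The derivative of $m(\exp(\mu-1)-m)$ in $m$ is then at least $0.72(1+2z+\frac32z^2)-3z>0$. At $\delta=0.38$ the bound on $v$ is below $0.064$. For smaller $\delta$, the inequality $w\log w\ge w-1$ and (\ref{el}) give
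\[
u\le\int W\log W\,dy=\Ent(W)+(\mu_W+2)u,
\]
so $u\ge-\lambda_0\delta/(1+\mu)$. Together with $u\le m/2$ and $\int u=0$, this gives $v\le m\lambda_0\delta/(2+2\mu)$. This bound increases on $[0,0.38]$ and is also below $0.064$ at $0.38$.

By Lemma \ref{EL}, $L$ has at most one negative eigenvalue, and it is at least $-\Gamma v$. So (\ref{delta}) shows that the cubes of the positive eigenvalues sum to at most $\delta+3v+3\omega v+(\Gamma v)^3\le\theta^3$.
\end{proof}

\section{An entropy inequality}

By (\ref{el}), integrals of $\log W$ and $\log^2W$ are spectral quantities of $W$. We exploit this by integrating functions $V(W)$ that are nonnegative on $(0,\exp(\mu)]$. Their positivity comes from counting zeros, as in the theory of Chebyshev systems \cite{KS}. With $y=\log w$, put
\[
D(w)=w\log w-w+1,\qquad D^*(w)=w-1-\log w .
\]

\begin{lemma}\label{test}
Let $V(w)=(1+\nu)D(w)-\alpha D^*(w)+\eta y^2-\gamma(w-1)^2$, where either
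\begin{enumerate}
\item[(a)] $\alpha=0.5$, $\eta=0.0512$, $\gamma=0.22$ and $0\le\nu\le0.32$; or
\item[(b)] $\alpha=0.6$, $\eta=0.071$, $0.2\le\gamma\le0.222$ and $\nu=0$.
\end{enumerate}
If $M>1$ and $V(M)\ge0$, then $V\ge0$ on $(0,M]$.
\end{lemma}

\begin{proof}
Regard $V$ as a function of $y$. Then $V(0)=V'(0)=0<V''(0)$, and
\[
V'''=w\left((1+\nu)(y+2)-\alpha+2\gamma-8\gamma w\right).
\]
The bracket is strictly concave, and it decreases for $y\ge0$. So on $y>0$ the function $V$ changes sign only once, from positive to negative.

For $y\le0$ it suffices to take $\nu=0$ and the largest $\gamma$. By Rolle's theorem $V$ has at most two local minima, one of which is $y=0$. In case (a), the values of $V$ at $y=-5,-4.5,-4$ are $0.0192$, $0.0050$, $0.0064$ to four places. In case (b), its values at $y=-4,-3.5,-3$ are $0.0195$, $0.0070$, $0.0095$. This locates the other minimum. For $y\le-1$ we have $V''=2\eta+w(y+1-\alpha+2\gamma-4\gamma w)\le2\eta$. So that minimum is at least the middle value minus $\eta/16$, which is positive. Since $V\to\infty$ as $y\to-\infty$, we are done.
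\end{proof}

\begin{lemma}\label{four}
If real numbers $\lambda_i$ satisfy $\sum\lambda_i^2=S$ and $|\sum\lambda_i^3|=Z^{3/2}$, then
\[
\sum\lambda_i^4\le Z^2+\tfrac23S(S-Z).
\]
\end{lemma}

\begin{proof}
The right side equals $\frac59S^2+(Z-S/3)^2$. Normalize so that $\max|\lambda_i|=1$, and write $S=1+z^2$. The left side is at most $\min\{S,1+z^4\}$, which is at most $\frac59S^2$ when $z^2\ge1/2$. If $z^2<1/2$, then $Z\ge1-z^3\ge S/3$, so we may replace $Z$ by $1-z^3$. The right side then exceeds $1+z^4$ by $z^2/3$ times
\[
3z^4+2z^3-z^2-4z+2=3(z^2-0.4)^2+2z(z-0.6)^2+(3.8z^2-4.72z+1.52)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{low}
An extremal kernel has $\delta>0.64$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ lies in one of the intervals $[\delta_1,\delta_2]$ of Table \ref{T1}, and let $M$ be the value of $\exp(\mu)$ at $\delta_1$. Then $W\le M$, and $v\le\bar v$ by Lemma \ref{apriori}. Put $S=\|g\|^2$. The ratio $D(w)/(w-1)^2$ is decreasing, and applying this to $2W$ gives
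\[
S\le\frac{(2M-1)^2}{2D(2M)}\left(\lambda_0\delta_2+\log2-\frac12\right)-\frac14 .
\]
The table shows that $S\le5/4$.

Let $k=K-1$. As operators, $k=u\otimes1+1\otimes u+g^2$, so
\[
\iint k=v,\qquad \|k\|^2=2v+4\ip{u}{gu}+\tr g^4 .
\]
Put $Z=(\delta+3v)^{2/3}$. By (\ref{delta}), the squares of the negative eigenvalues of $g$ sum to at least $Z$. Hence $\ip{u}{gu}\le v\sqrt{S-Z}$. Now Lemma \ref{four} gives
\begin{equation}\label{k2}
\begin{split}
\|k\|^2-1.056S&\le Z^2-1.056Z+2v+4v\sqrt{S-Z}-(1.056-\tfrac56)(S-Z)\\
&\le Z^2-1.056Z+2v+18v^2 .
\end{split}
\end{equation}

Take $V$ from Lemma \ref{test}(a). The value of $\nu$ in the table exceeds the value $\nu_{\min}$ at which $V(M)=0$, so $V(W)\ge0$. By (\ref{el}), $\log W=-r'-\kappa k$ with $r'=\kappa\delta-\Ent(W)$. Therefore
\[
0\le\iint V(W)=(1+\nu)\Ent(W)-\tfrac12(r'+\kappa v)+\eta\left(r'^2+2r'\kappa v+\kappa^2\|k\|^2\right)-\gamma S .
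\]
The right side increases with $\Ent(W)$, so we may replace $\Ent(W)$ by $\lambda_0\delta$ and $r'$ by $2\lambda_0\delta$. Dividing by $\eta\kappa^2\approx0.20814$ and using (\ref{k2}), we get
\[
0\le F(\delta,v):=3.23\nu\delta+Z^2-1.056Z+\tfrac49\delta^2+\left(\tfrac43\delta-2.84\right)v+18v^2 .
\]
The function $F$ is convex in each variable separately. The table shows that it is negative at the two corners of $[\delta_1,\delta_2]\times[0,\bar v]$ with $\delta=\delta_2$. In rows after the first it is negative at the other two corners by the preceding row, since $\nu$ has decreased. In the first row, $F(0,0)=0$ and $F(0,\bar v)<0$. So $F<0$ whenever $\delta>0$, a contradiction.
\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{ccccccc}
\hline
$[\delta_1,\delta_2]$&$\nu_{\min}\le$&$\nu$&$\bar v$&$S\le$&$F(\delta_2,0)\le$&$F(\delta_2,\bar v)\le$\\ \hline
$[0,0.20]$&0.3164&0.320&0.064&0.96&$-0.019$&$-0.14$\\
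$[0.20,0.35]$&0.1876&0.190&0.064&1.10&$-0.008$&$-0.06$\\
$[0.35,0.47]$&0.1091&0.110&0.064&1.17&$-0.007$&$-0.02$\\
$[0.47,0.56]$&0.0558&0.057&0.064&1.20&$-0.013$&$-0.007$\\
$[0.56,0.64]$&0.0208&0.022&0.046&1.24&$-0.005$&$-0.003$\\ \hline
\end{tabular}
\caption{\label{T1}The cases in Lemma \ref{low}.}
\end{table}

For larger $\delta$ we must also show that the degrees are constant. To this end we integrate $V(W)$ against a weight $c-u(x)$. By (\ref{el}), the choice $c=m/2$ weights each vertex by its number of triangles.

\begin{lemma}\label{master}
Let $W$ be extremal. Let
\[
V(w)=w\log w+pw-\gamma w^2+\alpha\log w+\eta\log^2w+q
\]
be nonnegative on $(0,\exp(\mu)]$, with $\alpha,\eta,\gamma>0$ and $b:=\eta\kappa^2\le0.52$. Choose $c$ and $X$ with $0\le c-u\le X\le0.9$ a.e., and choose $\omega\ge\Gamma v$ and $\zeta>0$. With $\sigma=\delta^{1/3}$ and $\theta$ as in (\ref{theta}), put
\begin{align*}
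a&=b\theta-\gamma/\theta,\qquad a_0=b\sigma-\gamma/\sigma,\qquad\Lambda=2a-\kappa(\alpha-2\eta r),\\
T&=(b\sigma+\gamma/\sigma)(1+\omega+\Gamma\omega^2/3),\\
G&=\Psi(\delta)+V(1)-\alpha r+\eta r^2+a_0\delta,\\
A&=\mu+2+p-2\gamma-\kappa(\alpha-2\eta r)+(2+2/\kappa)a_0,\\
N&=-A+(a+b-\gamma)X+c(b+T)+(c-\omega)(\Lambda+2b\omega)
+X\left(\zeta+b\omega^2+\frac{\omega^2(a+b+b\omega)^2}{\zeta}\right).
\end{align*}
Assume that
\begin{equation}\label{side}
b\theta\omega\le\gamma\le b\theta,\qquad 2bc-\Lambda\ge\max\left\{4b\omega,\frac{4X(a+b)^3}{27b\zeta}\right\}.
\end{equation}
Then
\begin{equation}\label{mi}
0\le\iint(c-u(x))V(W(x,y))\,dx\,dy\le cG+vN .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and put $f=f_x=W(x,\cdot)-d(x)=u-L(x,\cdot)$ and $n_x=\ip{u}{f}$. Then
\[
K(x,\cdot)=d(x)+n_x+d(x)u-Lf,\qquad t_x=d(x)^2+2d(x)n_x-\ip{f}{Lf}.
\]
With $R=\kappa(d(x)+n_x)-\mu_W$, the equations (\ref{el}) give
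\begin{multline*}
\int V(W(x,y))\,dy=(\mu_W+p)d(x)-m+2u(x)-\gamma d(x)^2+q-\alpha R+\eta R^2\\
+b\|d(x)u-Lf\|^2-\gamma\|f\|^2 .
\end{multline*}
As a function of $\mu_W$ the right side is convex, with derivative $d(x)+\alpha-2\eta R$. This is positive, because $R\le\kappa(Wd)(x)\le\kappa(1+c)d(x)$ and $c\le X$. So we may replace $\mu_W$ by $\mu$, and $R$ by $r+\kappa(u(x)+n_x)$.

By Lemma \ref{apriori} and (\ref{side}), $(\lambda-\theta)(b\lambda+\gamma/\theta)\le0$ on the spectrum of $L$. Thus
\[
b\|Lf\|^2-\gamma\|f\|^2\le a\ip{f}{Lf}=a\left(\delta+(2+2/\kappa)u(x)+u(x)^2+2d(x)n_x\right).
\]
Put $z=(a+b-bL)u$. Collecting terms,
\begin{multline}\label{row}
\int V(W(x,y))\,dy\le G+(a-a_0)\delta+\left(A+(2+2/\kappa)(a-a_0)\right)u(x)+(a+b-\gamma)u(x)^2\\
+b\,d(x)^2v+bn_x^2+\ip{(\Lambda-2bL)u}{f_x}+2u(x)\ip{z}{f_x}.
\end{multline}
Since $a$ is an increasing concave function of $\theta^3$, we have $0\le(a-a_0)\delta\le Tv$. Also $a+b-\gamma=(1+\theta)(b-\gamma/\theta)\ge0$.

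Multiply (\ref{row}) by $c-u(x)$ and integrate. The terms on its first line contribute at most $cG+v(cT-A+(a+b-\gamma)X)$. For the others we use $\ip{\xi}{f_x}=\ip{\xi}{u}-(L\xi)(x)$. This gives
\begin{align*}
\int(c-u)(d^2v+n_x^2)&\le v(c-2v+Xv)+X(v^2+\|Lu\|^2)\le cv+X\|Lu\|^2,\\
\int(c-u)\ip{(\Lambda-2bL)u}{f_x}&=\ip{u}{(c+L)(\Lambda-2bL)u},\\
2\int(c-u)u\ip{z}{f_x}&=-2v\ip{z}{u}-2\int(c-u)u\,Lz\le X\left(\zeta v+\|Lz\|^2/\zeta\right).
\end{align*}
In the last line $\ip{z}{u}\ge0$, because $a+b-b\theta\ge0$. The terms containing $L$ add up to $\ip{u}{\Phi(L)u}$, where
\[
\Phi(\lambda)=(c+\lambda)(\Lambda-2b\lambda)+X\left(b\lambda^2+\lambda^2(a+b-b\lambda)^2/\zeta\right).
\]
On $[0,\theta]$ we have $\lambda(a+b-b\lambda)^2\le4(a+b)^3/(27b)$, so $\Phi\le\Phi(0)$ there by (\ref{side}). On $[-\omega,0]$ the function $\Phi$ is decreasing, again by (\ref{side}). Hence $\ip{u}{\Phi(L)u}\le\Phi(-\omega)v$, which is (\ref{mi}).
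\end{proof}

It remains to construct a function $V$ that vanishes at both values of $B_\sigma$. For $\sigma_0\le\sigma<1$, let $\ell,\kappa,r$ be the numbers attached to $\delta=\sigma^3$, and put
\[
j=\frac\ell\sigma,\qquad Q=\kappa(1-\sigma^2)\left(j-\tfrac14\right),\qquad Y=\frac{j(j-1)(j+\frac34)}{2\sinh^2\ell}.
\]
Let $V_\sigma$ be the function in Lemma \ref{master} with $\gamma=1/8$ and $\alpha=\alpha_0+2\eta r$, where
\begin{equation}\label{coef}
1+\alpha_0=\sigma^2\frac{j-\frac14}{j-1},\qquad 2\eta j=\alpha_0-(1-\sigma^2)\left(j-\tfrac14\right),\qquad p=\tfrac14+r-(1+\alpha_0)j,
\end{equation}
and with $q$ chosen so that $V_\sigma(1+\sigma)=0$.

\begin{lemma}\label{exact}
The function $V_\sigma$ is nonnegative on $(0,2.72]$ and vanishes there only at $1\pm\sigma$. It has $\alpha>0$ and $3/8<b\le0.52$. When $\delta=\sigma^3$, the quantities of Lemma \ref{master} satisfy
\begin{equation}\label{closed}
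G=0,\qquad\Lambda=2(a-a_0)-Q-\frac1{4\sigma},\qquad A=\frac54-\frac1{4j}-\frac1{4\sigma}-Q+\kappa(1-\sigma).
\end{equation}
Moreover $Q$ decreases and $A$ increases with $\sigma$.
\end{lemma}

\begin{proof}
Since $\log(1\pm\sigma)=-r\pm\ell$, the equations (\ref{coef}) are equivalent to $V_\sigma(1-\sigma)=V_\sigma(1+\sigma)$ and $V_\sigma'(1\pm\sigma)=0$. They give
\[
b=\frac38+\frac{3/8-Y}{j-1},\qquad\kappa\alpha_0=2b\sigma+Q .
\]
Substitution yields the formulas for $\Lambda$ and $A$, and shows that $G=\iint V_\sigma(B_\sigma)=0$.

Differentiate in $\ell$, using $0<j'<1$, $\kappa'/\kappa\le1/\ell$ and $j>1.91$. The logarithmic derivative of $Y$ is less than $-2+\frac1{1.91}+\frac1{0.91}+\frac1{2.66}<0$. That of $Q$ is less than $1/\ell-2\sigma+1/(j-\frac14)<0$. Hence $Y<0.262$ and $Q<0.339$, and so $b>3/8$ and $\alpha>0$. The logarithmic derivative of
\[
Q-\kappa(1-\sigma)=\kappa(1-\sigma)\left((1+\sigma)(j-\tfrac14)-1\right)
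\]
is less than $0.56-1.94+0.98<0$, so $A$ increases.

The bound $b\le0.52$ is equivalent to $Y\ge0.52-0.145j$, which is trivial for $\ell\ge3.6$. For smaller $\ell$, monotonicity reduces it to $Y(\ell'')\ge0.52-0.145j(\ell')$ for consecutive points $\ell'<\ell''$ of the list $1.8,1.9,2.0,\dots,3.0,3.3,3.6$. Each of these inequalities holds with a margin above $0.001$.

Finally, expanding about the double zero $w=1+\sigma\in[1.948,2]$ gives
\[
V_\sigma(1.4w)=wD(1.4)-0.02w^2-(\alpha_0+2\eta\ell)D^*(1.4)+\eta\log^21.4 .
\]
The first two terms sum to more than $0.0621$. The last two sum to at least $-0.06353(\alpha_0+2\eta(\ell-0.89))$. Here $\alpha_0\le(1.04+0.339)/\kappa<0.685$, and $2\eta(\ell-0.89)\le1.04(\kappa-0.89)/\kappa^2<0.289$. So $V_\sigma(1.4w)>0$, and $1.4w>2.72$. As in Lemma \ref{test}, the third derivative of $V_\sigma$ in $y$ has at most two zeros, so $V_\sigma$ has at most five, counted with multiplicity. Since $V_\sigma$ is positive near $0$ and at $1.4w$, the number of zeros in between is even. The two double zeros account for all of them.
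\end{proof}

\begin{theorem}\label{ineq}
Every kernel satisfies $\Ent(W)\ge\Psi(1-t(W))$. Equality holds exactly when $W\equiv1$ or $W=B_\sigma$ with $\sigma_0\le\sigma\le1$.
\end{theorem}

\begin{proof}
The listed kernels give equality. Since $B$ is arbitrary, it suffices to show that every maximizer of $\Psi(\delta)-\Ent(W)$ among kernels bounded by $B$ is one of them. If $\delta\le0$, then $\Ent(W)\le0$ and $W\equiv1$. If $\delta=1$, then by Mantel's theorem the support of $W$ has measure at most $1/2$. As $\Ent(W)\le\log2$, Jensen's inequality forces $W\in\{0,2\}$, and $W=B_1$ by (\ref{rank}). Otherwise $W$ is extremal, and $\delta>0.64$ by Lemma \ref{low}. We apply Lemma \ref{master} with the parameters in Table \ref{T2}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{cccccccc}
\hline
row&range&$\gamma$&$v\le$&$c$&$X$&$\omega$&$\zeta$\\ \hline
1&$0.64\le\delta\le0.70$&0.2060&0.0402&0.363&0.600&0.363&0.17\\
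2&$0.70\le\delta\le0.77$&0.2115&0.0358&0.303&0.562&0.303&0.13\\
3&$0.77\le\delta\le0.82$&0.2175&0.0301&0.237&0.515&0.237&0.10\\
4&$0.82\le\delta\le\delta_0$&0.2220&0.0252&0.188&0.479&0.188&0.08\\
5&$0.77\le\delta\le0.82$&$1/8$&0.0150&0.232&0.510&0.118&0.12\\
6&$0.82\le\delta\le\delta_0$&$1/8$&0.0120&0.182&0.473&0.090&0.12\\
7&$\ell_0<\ell\le2$&$1/8$&0.0217&$\le0.150$&0.440&$\le0.053$&0.19\\
8&$\ell\ge2$&$1/8$&0.0174&$\le0.112$&0.421&$\le0.042$&0.44\\ \hline
\end{tabular}

\medskip
\begin{tabular}{ccccccc}
\hline
row&$a\le$&$\Lambda\le$&$T\le$&$A\ge$&$G\le$&$N\le$\\ \hline
1&0.068&$-0.74$&0.857&0.607&$-0.0142$&$0.124$\\
2&0.067&$-0.74$&0.774&0.568&$-0.0014$&$0.002$\\
3&0.062&$-0.74$&0.696&0.532&$0.0071$&$-0.119$\\
4&0.058&$-0.74$&0.648&0.507&$0.0123$&$-0.193$\\
5&0.347&$-0.593$&0.695&0.616&$-0.0110$&$0.090$\\
6&0.352&$-0.583$&0.673&0.619&$0$&$-0.020$\\
7&0.388&$-0.50$&0.666&0.621&$0$&$-0.008$\\
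8&0.407&$-0.22$&0.674&0.670&$0$&$-0.010$\\ \hline
\end{tabular}
\caption{\label{T2}The parameters used in Lemma \ref{master} (above) and the resulting bounds (below). Condition (\ref{side}) holds in every row.}
\end{table}

In rows 1--6 the entries come from the endpoints of the range, as follows. The bounds on $\Gamma$ and $m/2$, and in rows 1--4 the bound (\ref{uv}) on $v$, are largest at the left endpoint. The bounds on $-u$, $a$ and $\Lambda$ are largest at the right endpoint. Further, $G$ is convex in $\delta$, $A$ is concave in $\delta$, and $b\sigma+\gamma/\sigma$ is convex in $\sigma$. Finally $N$ increases with $a$, $T$ and $\Lambda$, since $\omega\le c$.

In rows 1--4 we take $V$ from Lemma \ref{test}(b), so that $b\approx0.288635$, $p=2\gamma-1.6$ and $V(1)=0$. At the four left endpoints, $V(\exp(\mu))>0$ as long as $\gamma$ is at most $0.2062$, $0.2117$, $0.2180$, $0.2224$, respectively. So $V$ is admissible. In rows 1 and 2 we get $cG+vN<0$, which contradicts (\ref{mi}). Thus $\delta>0.77$, and hence $\exp(\mu)<2.72$. In rows 3 and 4, (\ref{mi}) gives $v\le0.015$ and $v\le0.012$, respectively.

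These are the bounds on $v$ used in rows 5 and 6. There we take $V=V_{\sigma_0}$, for which
\[
b\approx0.50003,\quad\eta\approx0.12300,\quad\alpha\approx0.92013,\quad p\approx-1.73636,\quad V(1)\approx0.02824 .
\]
Row 5 again contradicts (\ref{mi}). In row 6, $G(0.82)<0=G(\delta_0)$, so by convexity $G<0$ unless $\delta=\delta_0$. As $N<0$, (\ref{mi}) forces $\delta=\delta_0$.

In rows 7 and 8 we have $\delta=\sigma^3>\delta_0$, and we take $V=V_\sigma$, $c=m/2$ and $\omega=2.4v$. Since $\mu$ and $m$ decrease, (\ref{uv}) gives the listed values of $X$, the bounds on $c$, and $v\le c(X-c)/2$. In particular $\omega\le c$, so the term $(c-\omega)(\Lambda+2b\omega)$ of $N$ is nonpositive and we drop it. The bounds on $A$ and $\Lambda$ come from (\ref{closed}), its monotonicity statements, and $a-a_0\le Tv/\delta$. The remaining terms of $N$, and the maximum in (\ref{side}), increase with $b$, so we use $b\le0.52$.

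In each of rows 6--8 we now have $\delta=\sigma^3\ge\delta_0$, $V=V_\sigma$, $G=0$ and $N<0$. So (\ref{mi}) gives $v=0$ and $V_\sigma(W)=0$ almost everywhere. By Lemma \ref{exact}, $|W-1|=\sigma$. By (\ref{rank}), $W=B_\sigma$.
\end{proof}

\section{An application}

We return to graphons of edge density $e\le1/2$. Put $\rho=e/(1-e)\le1$ and
\[
\phi_e(\sigma)=\phi(\sigma)+\phi(\rho\sigma)/\rho .
\]
If $h=eW$ has edge density $e$, then
\begin{equation}\label{split}
\frac2e\left(I(h)-I(e)\right)=\Ent(W)+\frac1\rho\iint D(1-\rho g).
\end{equation}
For the symmetric bipodal graphon $eB_\sigma$ this equals $\phi_e(\sigma)$. The next theorem shows that Theorem \ref{ineq} controls the second term as well.

\begin{theorem}\label{micro}
Let $0<e\le1/2$, and let $h$ be a graphon with $e(h)=e$ and $t(h)=e^3(1-\sigma^3)$, where $0<\sigma\le1$. Then
\begin{equation}\label{transfer}
\frac2e\left(I(h)-I(e)\right)\ge\Psi(\sigma^3)+\frac{\phi(\rho\sigma)}\rho .
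\end{equation}
If $\sigma\ge\sigma_0$, equality holds only for $h=eB_\sigma$. Thus the symmetric bipodal graphon is the unique entropy maximizer whenever $e\le1/2$ and $t\le(1-\delta_0)e^3$.
\end{theorem}

\begin{proof}
If $\sigma=1$, then by Mantel's theorem $h$ vanishes on a set of measure $1/2$. The claims follow from Jensen's inequality on the complement and (\ref{rank}).

Let $\sigma<1$. Put $J(\sigma)=\sigma^{-1}\artanh\sigma-1$ and $\pi=J(\rho\sigma)/J(\sigma)\in(0,1]$, and consider
\[
H(x)=\pi D(1+x)+D(1-\rho x)/\rho,\qquad-1\le x\le1/\rho .
\]
Let $P$ be the polynomial of degree at most three that agrees with $H$ to first order at $\pm\sigma$. Its cubic coefficient is $(J(\rho\sigma)-\pi J(\sigma))/(2\sigma^2)=0$. Its quadratic coefficient is $(H'(\sigma)-H'(-\sigma))/(4\sigma)>0$. Since $H''''>0$, we have $H\ge P$, with equality only at $\pm\sigma$. Now $\iint g=0$, and $\|g\|\ge\sigma$ by (\ref{rank}). Hence
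\[
\iint H(g)\ge\iint P(g)\ge\frac{H(\sigma)+H(-\sigma)}2=\pi\phi(\sigma)+\frac{\phi(\rho\sigma)}\rho .
\]
The right side of (\ref{split}) is $(1-\pi)\Ent(W)+\iint H(g)$. So (\ref{transfer}) follows from Theorem \ref{ineq} and $\phi(\sigma)\ge\Psi(\sigma^3)$. Equality requires $|g|=\sigma$, and then $W=B_\sigma$ by (\ref{rank}).
\end{proof}

We can now give the phase diagram. The function $\phi_e(\sigma)/\sigma^3$ is strictly convex, and its derivative tends to $+\infty$ as $\sigma\to1$. It therefore has a unique minimizer $\sigma_e\in(0,1)$. Since $\phi(x)/x^3$ decreases on $(0,\sigma_0]$, we have $\sigma_e\ge\sigma_0$. Define
\begin{equation}\label{crit}
\beta_2^c(e)=-\frac{\phi_e(\sigma_e)}{2e^2\sigma_e^3}=-\min_{0<\epsilon\le e}\frac{I(e+\epsilon)+I(e-\epsilon)-2I(e)}{2\epsilon^3}.
\end{equation}

\begin{theorem}\label{main}
Fix $0<e\le1/2$ and $\beta_2\le0$. The maximizers in (\ref{var}) are as follows.
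\begin{enumerate}
\item[(i)] If $\beta_2>\beta_2^c(e)$, the only maximizer is the constant graphon $e$.
\item[(ii)] If $\beta_2=\beta_2^c(e)$, the maximizers are the constant graphon and $eB_{\sigma_e}$.
\item[(iii)] If $\beta_2<\beta_2^c(e)$, the only maximizer is $eB_\sigma$, where $\sigma$ is the unique solution in $(\sigma_e,1)$ of
\[
\artanh\sigma+\artanh(\rho\sigma)=6|\beta_2|e^2\sigma^2 .
\]
\end{enumerate}
Consequently $\psi^{e,\beta_2}$ is analytic in $\beta_2<0$ except at $\beta_2^c(e)$. There its derivative jumps by $e^3\sigma_e^3>0.852e^3$.
\end{theorem}

\begin{proof}
Put $\lambda=2|\beta_2|e^2$ and $\lambda_e=\phi_e(\sigma_e)/\sigma_e^3$. For $h=eW$, maximizing in (\ref{var}) is the same as minimizing
\[
E(h)=\frac2e\left(I(h)-I(e)\right)-\lambda\delta .
\]
The constant graphon has $E=0$, and any other graphon with $\delta\le0$ has $E>0$. Suppose that $\delta=\sigma^3$ with $0<\sigma<\sigma_0$. By Theorem \ref{micro} and the strict decrease of $\phi(x)/x^3$ on $(0,\sigma_0]$,
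\[
E(h)\ge\sigma^3\left(\lambda_0+\frac{\phi(\rho\sigma)}{\rho\sigma^3}-\lambda\right)>\sigma^3\left(\frac{\phi_e(\sigma_0)}{\sigma_0^3}-\lambda\right)\ge\min\{0,E(eB_{\sigma_0})\}.
\]
So $h$ is not optimal. If $\sigma\ge\sigma_0$, then Theorem \ref{micro} shows that an optimal $h$ equals $eB_\sigma$. It remains to minimize $\phi_e(\sigma)-\lambda\sigma^3$ over $[0,1]$.

For $\lambda<\lambda_e$ the only minimizer is $0$, and for $\lambda=\lambda_e$ the minimizers are $0$ and $\sigma_e$. For $\lambda>\lambda_e$ the minimum is negative. It is not attained at $1$, where $\phi_e'$ is infinite, so it solves $\lambda=\chi(\sigma):=\phi_e'(\sigma)/(3\sigma^2)$. By its power series, $\chi$ is strictly convex and tends to infinity at both ends of $(0,1)$. Also $\chi(\sigma_e)=\lambda_e$, and
\[
3\chi'(\sigma_e)/\sigma_e=(\phi_e/\sigma^3)''(\sigma_e)>0 .
\]
So there are two roots. The smaller is a local maximum. The larger lies in $(\sigma_e,1)$, depends analytically on $\lambda$, and tends to $\sigma_e$ as $\lambda\downarrow\lambda_e$. This proves (i)--(iii) and the analyticity. On either side of $\beta_2^c(e)$, the derivative of $\psi^{e,\beta_2}$ is the triangle density of the maximizer, which gives the jump.
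\end{proof}

At $e=1/2$, (\ref{crit}) gives $\beta_2^c=-4\lambda_0\approx-2.688$ and $e\sigma_e\approx0.474$, in agreement with the numerical values in \cite{KY}. For every $e\le1/2$, the concentration theorem quoted in Section 2 shows that the typical graph jumps from Erd\H{o}s-R\'enyi to a graph with more than $97\%$ of its edges across a balanced cut. In particular the transition skips the tripodal competitors of \cite{NRS} \cite{DS}.

Above density $1/2$ a first order transition persists, by the two-thirds power estimate of \cite{RS}, but two phases are no longer enough.

\begin{theorem}\label{sharp}
Fix $1/2<e<1$. There is a $\beta_2^*<0$ such that, for $\beta_2\le 0$, the constant graphon is a maximizer exactly when $\beta_2\ge\beta_2^*$, and the derivative of $\psi^{e,\beta_2}$ jumps at $\beta_2^*$. For all sufficiently negative $\beta_2$, no maximizer is constant or symmetric bipodal.
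\end{theorem}

\begin{proof}
A graphon $e-\epsilon f\otimes f$ with $f=\pm1$ balanced has $\epsilon\le1-e$, so its triangle density is at least $e^3-(1-e)^3$. Take the one with $\epsilon=1-e$, and replace its value $2e-1$ inside one part by a nonconstant symmetric bipodal graphon of the same mean. This preserves the edge density and strictly lowers the triangle density. Since $I$ is bounded, the last claim follows.

Since $I''\ge2$, (\ref{rank}) gives $I(h)-I(e)\ge\|h-e\|^2\ge(e^3-t(h))^{2/3}$ when $t(h)<e^3$. So a nonconstant maximizer with $\beta_2<0$ has $e^3-t(h)\ge|\beta_2|^{-3}$. The values of $\beta_2\le0$ at which the constant is optimal form a closed interval by convexity of $\psi^{e,\beta_2}$. It contains $[-1,0]$, and it is bounded by the first paragraph. At its left endpoint the one-sided derivatives differ by at least $|\beta_2^*|^{-3}$.
\end{proof}

We have not determined the maximizers for $e>1/2$, nor the entropy maximizers for $e<1/2$ and $(1-\delta_0)e^3<t<e^3$.

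Two further consequences may be noted. In the unconstrained edge-triangle model of \cite{CD} one maximizes $\beta_1e(h)+\beta_2t(h)-I(h)$. If $\beta_1,\beta_2\le0$, then a maximizer satisfies $h\le1/2$, since otherwise $\min\{h,1/2\}$ would do better. By Theorem \ref{main}, every maximizer in this quadrant is constant or symmetric bipodal.

Finally, let $G$ be uniform among graphs with $n$ vertices and $m_n$ edges, where $2m_n/n^{3/2}\to c>0$. Kwan and Pham \cite{KP} proved that $-m_n^{-1}\log\mathbb P(G\text{ is triangle-free})$ tends to the infimum of $\Ent(W)+c^2t(W)/3$ over all symmetric probability densities $W$ on $[0,1]^2$. Theorem \ref{ineq} extends to unbounded $W$ by truncation, so this limit equals
\[
\min_{0\le\sigma\le1}\left(\phi(\sigma)+\frac{c^2}3(1-\sigma^3)\right).
\]
It has a single phase transition, of first order, at $c=\sqrt{3\lambda_0}\approx1.42$.

\end{document}
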